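\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,paralist}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\OO}{{\cal O}}
\newcommand{\FF}{{\cal F}}
\newcommand{\GG}{{\cal G}}

\begin{document}
\title{Counterexamples to refinements of Stanley's $h$-vector conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Conjectures of Klee and Samper and of Samper strengthen Stanley's conjecture on matroid $h$-vectors. They ask for a pure multicomplex whose supports record how each basis differs from a fixed basis. We disprove both with a binary matroid of rank five on eight elements. These are the least rank and size at which the required multicomplex can fail to exist. We also rule out the two natural repairs. There is a binary matroid for which every choice of the fixed basis fails, and there is a matroid with a fixed basis for which no pure multicomplex even has the prescribed number of monomials of each degree and support. In the positive direction, the prescribed numbers are attained by a possibly impure multicomplex for all matroids representable in characteristic zero, and Stanley's conjecture holds for two further families of matroids. Stanley's conjecture itself is not settled here.
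\end{abstract}

\section{Introduction}

The $h$-vector of a matroid counts bases by their number of internally passive elements. Since independence complexes are Cohen--Macaulay, it also counts the monomials of some multicomplex by degree. The following prediction dates from 1977.

\begin{conj}[\cite{St}]\label{conj:stanley}
For every matroid there is a pure multicomplex whose degree sequence is the $h$-vector of the matroid.
\end{conj}

The known cases include cographic \cite{Me}, cotransversal \cite{Oh13} and paving \cite{MNRV} matroids, matroids of corank two or with at most nine elements \cite{DKK}, and matroids whose last nonzero $h$-number is at most five \cite{CKV}. A recent account is in \cite{Oh26}.

Klee and Samper \cite{KS} proved the conjecture in rank four by proving more. They fix a basis $B_0$, take one variable for each element outside $B_0$, and require the monomial of a basis $B$ to have support $B\setminus B_0$. They also require the construction to commute with restriction, which reduces each rank to finitely many matroids. They conjectured that this can be done in all ranks. Samper \cite[Conjecture 7.4]{Sa} refined the conjecture, extended it to a class of ordered complexes, treated the shifted case, and asked whether an algorithm like that of \cite{KS} settles rank five.

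The closest earlier negative result that we know is due to Oh \cite{Oh26}. He builds pure multicomplexes from \emph{fibre systems} attached to a basis, and gives a graph on twelve vertices with a spanning tree that carries no fibre system. That example concerns one construction and one basis. We compare it with ours in Section~\ref{sec:end}.

Call a multicomplex \emph{compatible} with $(M,B_0)$ if it has the prescribed number of monomials of each degree and support. Call it \emph{hereditarily pure} if its restriction to each set of variables is pure. Both conjectures produce multicomplexes with these two properties. Our results are as follows.

\begin{compactitem}
\item In every rank $r\ge5$ there is a binary matroid on $r+3$ elements with a basis that has no hereditarily pure compatible multicomplex. Thus both conjectures are false, and the question about rank five has a negative answer. There is no such example of rank at most four or corank at most two (Corollary~\ref{cor:five}).
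\item Choosing the basis well does not help. For a suitable binary matroid, no basis has a hereditarily pure compatible multicomplex (Theorem~\ref{thm:every}).
\item Giving up the condition on restrictions does not help either. A matroid of rank $46$ and corank three has a basis with no pure compatible multicomplex at all (Theorem~\ref{thm:weak}).
\item In characteristic zero, purity is the only obstacle: compatible multicomplexes always exist (Theorem~\ref{thm:zero}), but hereditarily pure ones need not (Example~\ref{ex:rational}).
\item Conjecture~\ref{conj:stanley} holds for all series extensions of the dual Fano matroid, which include our binary examples of corank three. It also holds whenever each series class is larger than all the smaller ones together (Theorems~\ref{thm:fano} and~\ref{thm:super}).
\end{compactitem}

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:compatible} extracts the statement common to the two conjectures. The three negative results occupy Sections~\ref{sec:fano}--\ref{sec:weak}. The positive results are in Section~\ref{sec:positive}, and Section~\ref{sec:end} collects questions and remarks.

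\section{Preliminaries}\label{sec:prelim}

A \emph{multicomplex} $\OO$ is a finite set of monomials closed under taking divisors. It is \emph{pure} if its maximal monomials have equal degree. We put $F(\OO)=\sum_{m\in\OO}t^{\deg m}$, and we write $\OO|_I$ for the monomials of $\OO$ that involve only variables indexed by $I$. We abbreviate $x^I=\prod_{e\in I}x_e$ and $[w]=1+t+\dots+t^{w-1}$.

Let $M$ be a matroid on an ordered set $E$. For a basis $B$, the set $IP(B)$ consists of the elements of $B$ that can be exchanged for a smaller element. The $h$-polynomial is $h(M)=\sum_Bt^{|IP(B)|}$. It does not depend on the order, ignores loops and coloops, and is multiplicative over direct sums \cite{Bj}.

It is convenient to compute in the dual $N=M^*$, so we set $H(N)=h(N^*)$. The degree of $H(N)$ is the number of non-loops of $N$ minus its rank. If $e$ is neither a loop nor a coloop, then $H(N)=H(N/e)+tH(N\setminus e)$. Iterating over a parallel class $T$ of size $w$ gives
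\begin{equation}\label{eq:dc}
H(N)=[w]\,H(N/T)+t^{w}H(N\setminus T),
\end{equation}
where the last term is omitted if $N\setminus T$ has smaller rank than $N$.

In particular $H(N)=[n]$ if $N$ has rank one and $n$ non-loops. If $N$ has rank two and parallel classes of sizes $g_1,\dots,g_m$ with sum $n$, induction on $m$ gives
\begin{equation}\label{eq:two}
(1-t)^2H(N)=1-\sum_{i=1}^m t^{n-g_i}+(m-1)t^n .
\end{equation}
So $H(N)$ has degree $n-2$ and leading coefficient $m-1$.

The \emph{cuts} of the sequence $(g_1,\dots,g_m)$ are the sums $u_j=g_1+\dots+g_j$ with $1\le j<m$. Its \emph{staircase} is the pure multicomplex with maximal monomials $y^{u_j-1}z^{n-u_j-1}$. Put $u_0=0$ and $u_m=n$. The minimal monomials outside the staircase are $y^{u_{j-1}}z^{n-u_j}$ for $1\le j\le m$, and consecutive ones have least common multiple of degree $n$. Hence the degree enumerator of the staircase is the polynomial $H(N)$ of \eqref{eq:two}.

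\section{Compatible multicomplexes}\label{sec:compatible}

This section isolates the consequence of the two conjectures that we will contradict. Fix a basis $B_0$ of $M$. Then $X=E\setminus B_0$ is a basis of $N=M^*$. For $I\subseteq X$ put $N_I=N/(X\setminus I)$, the dual of $M|(B_0\cup I)$. If $I$ is independent in $M$, put $\Gamma_I=(M/I)|B_0$, the dual of $N_I\setminus I$.

When $B_0$ is an initial segment of $E$, Klee and Samper \cite[Theorem 3.4]{KS} show that
\begin{equation}\label{eq:KS}
\sum_{B:\ B\setminus B_0=I}t^{|IP(B)|}=t^{|I|}h(\Gamma_I).
\end{equation}

\begin{defn}
A multicomplex $\OO$ in the variables $x_e$, $e\in X$, is \emph{compatible} with $(M,B_0)$ if $F(\OO|_I)=H(N_I)$ for all $I\subseteq X$. It is \emph{hereditarily pure} if $\OO|_I$ is pure for all $I\subseteq X$. The basis $B_0$ is \emph{good} if some multicomplex has both properties.
\end{defn}

For $I\subseteq X$ let $\GG_I$ be the set of monomials $m$ in the variables of $I$ with $x^Im\in\OO$. By \eqref{eq:KS} and inclusion--exclusion, $\OO$ is compatible exactly when $F(\GG_I)=h(\Gamma_I)$ for independent $I$ and $\GG_I=\emptyset$ for dependent $I$. If $\OO$ is pure, then so is $\GG_X$.

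We now recall the conjectures. In the first we omit a naturality condition, and we state the second only for matroids. This only weakens them.

\begin{conj}[{\cite[Conjecture 3.10]{KS}}]\label{conj:KS}
To each matroid $M$ with a basis $B_0$ and an order on $X$, one can assign a pure compatible multicomplex $\FF(M)$ so that $\FF(M)|_I=\FF(M|(B_0\cup I))$ for every independent $I\subseteq X$.
\end{conj}

\begin{conj}[{\cite[Conjecture 7.4]{Sa}}]\label{conj:S}
To each ordered matroid $M$, with lexicographically first basis $B_0$, one can assign a multicomplex $\FF(M)$ so that:
\begin{compactenum}
\item[i.] its variables are indexed by the non-loops outside $B_0$;
\item[ii.] there is a bijection $B\mapsto m_B$ from the bases to $\FF(M)$, where $m_B$ has degree $|IP(B)|$ and support $B\setminus B_0$;
\item[iii.] $IP(B)\subseteq IP(B')$ implies $m_B\mid m_{B'}$, which implies $B\le B'$ in the Gale order;
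\item[iv.] $\FF(M|A)\subseteq\FF(M)$ whenever $B_0\subseteq A\subseteq E$.
\end{compactenum}
\end{conj}

The role of (iii) is to force $\FF(M)$ to be pure \cite[Theorem 7.5]{Sa}.

\begin{rem}
As printed, the first implication in (iii) already fails for $U_{3,5}$. There $IP(134)=34$, $IP(135)=35$ and $IP(345)=345$, so the cubic monomial $m_{345}$ would be divisible by both $x_4^2$ and $x_5^2$. Hence this implication must also be removed from the theorem on shifted complexes \cite[Theorem 7.7]{Sa}. We do not rely on this defect. From now on, \emph{we replace (iii) by the weaker requirement that $\FF(M)$ be pure}.
\end{rem}

\begin{lemma}\label{lem:implies}
Each of Conjectures~\ref{conj:KS} and~\ref{conj:S} implies that every basis of every matroid is good.
\end{lemma}

\begin{proof}
It suffices to show that $\FF(M)|_I=\FF(M|(B_0\cup I))$ for all $I\subseteq X$. Under Conjecture~\ref{conj:KS}, both sides are the union of the multicomplexes $\FF(M|(B_0\cup J))$ over the independent $J\subseteq I$. Under Conjecture~\ref{conj:S}, use any order whose first basis is $B_0$. The right side is contained in the left by (iv), and by (ii) both are in bijection with the bases contained in $B_0\cup I$.
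\end{proof}

\begin{lemma}\label{lem:minor}
Suppose that $B_0$ is a good basis of $M$.
\begin{compactenum}
\item[i.] For every $I\subseteq X$, it is a good basis of $M|(B_0\cup I)$.
\item[ii.] If $f\in B_0$ is parallel in $N$ to some $e\in X$, then $B_0\setminus f$ is a good basis of $M/f$.
\end{compactenum}
\end{lemma}

\begin{proof}
Let $\OO$ be a witness. For (i) take $\OO|_I$. For (ii) put $N'=N\setminus f$ and $\OO'=\{m: x_em\in\OO\}$.

If $e\in I$, then $\OO'|_I$ is pure because $\OO|_I$ is. Moreover
\[
tF(\OO'|_I)=H(N_I)-H(N_I/e)=tH(N_I\setminus e)=tH(N'_I).
\]

If $e\notin I$, then $f$ is a loop of $N_I$, so it is enough to show that $\OO'|_I=\OO|_I$. Compared with $N_I$, the matroid $N_{I\cup e}$ has rank one higher and at least two more non-loops. So $\OO|_{I\cup e}$ has larger degree than $\OO|_I$. Since it is pure, a maximal monomial $m$ of $\OO|_I$ is not maximal in it. Therefore $x_em\in\OO$.
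\end{proof}

\section{The Fano obstruction}\label{sec:fano}

Our counterexamples come from one family. For positive integers $a,b,c,d$, let $N(a,b,c,d)$ be the binary matroid consisting of the unit vectors $x=100$, $y=010$, $z=001$ together with
\[
a\text{ copies of }011,\qquad b\text{ copies of }101,\qquad c\text{ copies of }110,\qquad d\text{ copies of }111.
\]
Let $M(a,b,c,d)$ be its dual. We take $X=\{x,y,z\}$ and use the same letters for the variables. Put
\[
s=a+b+c,\qquad W=s+d.
\]
Then $M(a,b,c,d)$ has rank $W$ and no coloops. The construction is symmetric under simultaneous permutations of $(x,y,z)$ and $(a,b,c)$.

The matroid $N_I$ is obtained by erasing the coordinates outside $I$. So in a compatible multicomplex, the highest powers of the variables are
\begin{equation}\label{eq:powers}
x^{W-a},\qquad y^{W-b},\qquad z^{W-c}.
\end{equation}
The vectors $011,101,110$ span a plane that misses $111$. By \eqref{eq:two},
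\begin{equation}\label{eq:interior}
(1-t)^3h(\Gamma_X)=(1-t^d)K,\qquad\text{where } K=1-t^{a+b}-t^{a+c}-t^{b+c}+2t^s,
\end{equation}
and $h(\Gamma_X)$ has degree $W-3$ and leading coefficient $2$.

We say that $a,b,c$ \emph{form a triangle} if each is smaller than the sum of the other two.

\begin{thm}\label{thm:obstruction}
If $a,b,c$ form a triangle and $d>\max(a,b,c)$, then $B_0$ is not a good basis of $M(a,b,c,d)$.
\end{thm}

\begin{proof}
Suppose that $\OO$ is compatible and hereditarily pure. The matroid $N_{\{y,z\}}$ has three parallel classes, of sizes $c+1$, $b+1$ and $a+d$. So $\OO|_{\{y,z\}}$ has exactly two maximal monomials, both of degree $W$. By \eqref{eq:powers} they are $y^{W-b}z^b$ and $y^cz^{W-c}$. This and symmetry show that
\begin{equation}\label{eq:forbidden}
y^{c+1}z^{b+1},\qquad x^{c+1}z^{a+1},\qquad x^{b+1}y^{a+1}\qquad\text{are not in }\OO .
\end{equation}

Let $\mu=\max(a,b,c)$. The numbers $d$, $a+b$, $a+c$ and $b+c$ all exceed $\mu$. By \eqref{eq:interior}, $\GG_X$ therefore contains every monomial of degree $\mu$, and in particular $x^\mu$, $y^\mu$ and $z^\mu$. But $\GG_X$ is pure and has only two maximal monomials. So two of these three powers, say $y^\mu$ and $z^\mu$, divide the same one. Then $y^{\mu+1}z^{\mu+1}\in\OO$, contrary to \eqref{eq:forbidden}.
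\end{proof}

\begin{cor}\label{cor:five}
Conjectures~\ref{conj:KS} and~\ref{conj:S} fail in every rank $r\ge5$, for a binary matroid on $r+3$ elements. Every matroid with a basis that is not good has rank at least five and corank at least three.
\end{cor}

\begin{proof}
For the first claim, apply Theorem~\ref{thm:obstruction} and Lemma~\ref{lem:implies} to $M(1,1,1,r-3)$.

Conjecture~\ref{conj:KS} holds in ranks three and four \cite{KS}, and smaller ranks follow by adding coloops. Corank at most one is clear. In corank two, let $X=\{y,z\}$, and list the sizes $g_1,\dots,g_m$ of the parallel classes of $N$ with the class of $y$ first and the class of $z$ last. The staircase of this list is pure with enumerator $H(N)$. Its restrictions to $y$ and to $z$ have enumerators $[n-g_m]=H(N/z)$ and $[n-g_1]=H(N/y)$, as required.
\end{proof}

\begin{ex}
The matroid $M(1,1,1,2)$ is represented over $\mathbb F_2$ by $B_0=\{e_1,\dots,e_5\}$ and
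\[
x=e_2+e_3+e_4+e_5,\qquad y=e_1+e_3+e_4+e_5,\qquad z=e_1+e_2+e_4+e_5 .
\]
Its $h$-vector is $(1,3,6,10,12,8)$. Purity in two variables excludes $x^2y^2$, $x^2z^2$ and $y^2z^2$. Since $h(\Gamma_X)=1+3t+2t^2$, the monomials $x^2yz$, $xy^2z$ and $xyz^2$ are all present. Purity then forces $x^3yz$, $xy^3z$ and $xyz^3$, whereas only two monomials of degree five have full support.
\end{ex}

The failure is not peculiar to characteristic two.

\begin{ex}\label{ex:rational}
Let $N$ consist of the unit vectors $x,y,z$ of $\mathbb Q^3$, two copies each of $(0,1,-1)$ and $(1,0,-1)$, one copy of $(1,-1,0)$, and three copies of $(1,1,-1)$. We claim that $B_0$ is not a good basis of the rank-eight matroid $N^*$.

The matroids $N_{\{y,z\}}$, $N_{\{x,z\}}$ and $N\setminus X$ are the same as for $N(2,2,1,3)$. So for a witness $\OO$, the multicomplex $\GG_X$ omits $yz^2$ and $xz^2$, as in \eqref{eq:forbidden}. It is pure with degree sequence $(1,3,6,7,5,2)$. Since it contains $z^2$, one maximal monomial is $z^5$. The other is divisible by $x^2$, $y^2$ and $xz$, so it is $x^2y^2z$. These two monomials have $22$ divisors in all, instead of $24$.
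\end{ex}

\section{A matroid with no good basis}\label{sec:every}

One good basis in each matroid would be enough for Conjecture~\ref{conj:stanley}. In this section we hide the Fano obstruction in every basis of a single matroid. Let $k=10^5$ and $V=\mathbb F_2^k$.

\begin{lemma}\label{lem:random}
There is a set $S\subseteq V^*\setminus\{0\}$ with the following property. Every basis of $V^*$ contains three vectors whose sum is in $S$, while none of their three pairwise sums is in $S$.
\end{lemma}

\begin{proof}
Put each nonzero vector in $S$ independently with probability $2^{-12}$. Fix a basis and let $m=\binom k2$. The sums of two or of three basis vectors are all distinct.

The probability that at least $m/4$ of the pair sums lie in $S$ is at most $2^m2^{-12m/4}=2^{k-k^2}$. Condition on any other outcome for the pair sums. Then fewer than $(k-2)m/4=\frac34\binom k3$ triples contain a pair with sum in $S$. The probability that none of the remaining triples has its sum in $S$ is at most
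\[
\exp\left(-2^{-14}\tbinom k3\right)<e^{-k^2}<2^{-k^2}.
\]
There are at most $2^{k^2}/k!$ unordered bases. So the property fails with probability at most $(2^k+1)/k!<1$.
\end{proof}

\begin{thm}\label{thm:every}
There is a binary matroid none of whose bases is good.
\end{thm}

\begin{proof}
Take $S$ as in Lemma~\ref{lem:random}. Let $N$ consist of
\[
w(v)=2^{k+1}-\sum_{u\in S}(-1)^{u(v)}>0
\]
copies of each nonzero $v\in V$, and let $M=N^*$. Let $B_0$ be any basis of $M$. Its complement $X$ is a basis of $V$. Choose $u_1,u_2,u_3$ in the dual basis as in the lemma, and let $I\subseteq X$ be the corresponding triple. Then $N_I$ is represented by the map $v\mapsto(u_1(v),u_2(v),u_3(v))$.

The fibre of this map over a nonzero $\varepsilon\in\mathbb F_2^3$ is a coset of size $2^{k-3}$. The character $(-1)^{u(v)}$ sums to zero over it unless $u$ lies in the span of $u_1,u_2,u_3$. Put $\sigma_i=1$ if $u_i\in S$ and $\sigma_i=0$ otherwise. The multiplicity of $\varepsilon$ in $N_I$ is then
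\[
2^{k-3}\Bigl(2^{k+1}-\sum_{i=1}^3\sigma_i(-1)^{\varepsilon_i}-(-1)^{\varepsilon_1+\varepsilon_2+\varepsilon_3}\Bigr).
\]
For $\varepsilon=111$ this is $d=2^{k-3}(2^{k+1}+\sigma_1+\sigma_2+\sigma_3+1)$. For the three vectors with one zero it takes the values
\[
2^{k-3}(2^{k+1}+\sigma_i+\sigma_j-\sigma_l-1),\qquad \{i,j,l\}=\{1,2,3\},
\]
which we call $a,b,c$. They form a triangle and are smaller than $d$.

Suppose that $B_0$ is good. Restrict $M$ to $B_0\cup I$ and discard coloops. Then contract the elements of $B_0$ that are parallel in $N_I$ to elements of $I$. By Lemma~\ref{lem:minor}, the distinguished basis of $M(a,b,c,d)$ is good. This contradicts Theorem~\ref{thm:obstruction}.
\end{proof}

\section{Purity without heredity}\label{sec:weak}

Conjecture~\ref{conj:stanley} needs only $\OO$ itself to be pure. One may therefore keep condition (ii) of Conjecture~\ref{conj:S} and purity, and discard everything about restrictions. By \eqref{eq:KS}, this still yields a pure compatible multicomplex. The next theorem shows that even this is too much to ask. It applies, for example, to $M(2,3,4,37)$.

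\begin{thm}\label{thm:weak}
Suppose that $a,b,c$ are distinct and form a triangle, and that $d>4(a+b+c)$. Then no pure multicomplex is compatible with $(M(a,b,c,d),B_0)$.
\end{thm}

\begin{proof}
Suppose that $\OO$ is pure and compatible. Its maximal monomials have degree $W$. By \eqref{eq:interior}, exactly two of them have full support. Call them $P=x^{P_1}y^{P_2}z^{P_3}$ and $Q=x^{Q_1}y^{Q_2}z^{Q_3}$. Then $\GG_X$ consists of the divisors of $P/xyz$ and $Q/xyz$. We will often use that any two of $a,b,c$ have sum larger than $\max(a,b,c)$.

\medskip\noindent\emph{Step 1: two variables.}
By \eqref{eq:two},
\[
(1-t)^2F(\GG_{\{x,y\}})=1-t^{a+b}-t^{W-a}-t^{W-b}+2t^W .
\]
So $\GG_{\{x,y\}}$ omits exactly one monomial $x^py^{p'}$ of degree $a+b$. In degrees below $W-\max(a,b)$ it omits only the multiples of this monomial. Likewise $\GG_{\{x,z\}}$ omits some $x^qz^{q'}$, and $\GG_{\{y,z\}}$ omits some $y^rz^{r'}$, where
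\[
p+p'=a+b,\qquad q+q'=a+c,\qquad r+r'=b+c .
\]
Thus, for $i,j\ge1$,
\begin{equation}\label{eq:star}
\begin{aligned}
x^iy^j\in\OO&\ \Longrightarrow\ i\le p\ \text{ or }\ j\le p',\\
x^iz^j\in\OO&\ \Longrightarrow\ i\le q\ \text{ or }\ j\le q',\\
y^iz^j\in\OO&\ \Longrightarrow\ i\le r\ \text{ or }\ j\le r'.
\end{aligned}
\end{equation}
In particular, each of $P$ and $Q$ has two exponents smaller than $s$. The third exponent, which we call \emph{long}, exceeds $W-2s>3s$.

\medskip\noindent\emph{Step 2: the shape of $P$ and $Q$.}
Let $\GG^\infty$ be obtained from $\GG_X$ by making the two long exponents infinite. The two sets agree in degrees at most $3s$. By inclusion--exclusion, $(1-t)^3F(\GG^\infty)$ is a polynomial of degree less than $3s$. Hence \eqref{eq:interior} gives
\[
(1-t)^3F(\GG^\infty)=K .
\]

Suppose first that both long exponents belong to the same variable, say $z$. Then $\GG^\infty|_{\{x,y\}}$ is generated by two monomials. Its enumerator $K/(1-t)^2$ has degree $s-2$ and leading coefficient $2$. So it is the staircase of a sequence $(\alpha,\beta,\gamma)$ with sum $s$. By \eqref{eq:two} this sequence is a permutation of $(a,b,c)$, and after possibly swapping $P$ and $Q$,
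\begin{equation}\tag{A}
P=x^{\alpha+\beta}y^\gamma z^d,\qquad Q=x^\alpha y^{\beta+\gamma}z^d .
\end{equation}

Otherwise we may assume, by symmetry, that $P$ is long in $x$, that $Q$ is long in $z$, and that $Q_2\ge P_2$. Splitting $\GG^\infty$ according to whether the exponent of $x$ is less than $Q_1$, we get
\begin{align*}
K&=(1-t^{Q_1})(1-t^{Q_2})+t^{Q_1}(1-t^{P_2})(1-t^{P_3})\\
&=1-t^{Q_2}-t^{Q_1+P_2}-t^{Q_1+P_3}+t^{Q_1+Q_2}+t^{Q_1+P_2+P_3}.
\end{align*}
The absolute values of the coefficients of $K$ add up to six, so no terms cancel in the last line. Hence $Q_1+Q_2=Q_1+P_2+P_3=s$. Comparing the negative terms shows that $(\alpha,\beta,\gamma)=(Q_1,P_2,P_3)$ is a permutation of $(a,b,c)$. Thus
\begin{equation}\tag{B}
P=x^{d+\alpha}y^\beta z^\gamma,\qquad Q=x^\alpha y^{\beta+\gamma}z^d .
\end{equation}

In both cases all exponents of $P$ and $Q$ are at most $d+\max(a,b,c)$, which is less than $W-\max(a,b,c)$.

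\medskip\noindent\emph{Step 3: the pure powers.}
By \eqref{eq:powers}, $x^{W-a}$ divides a maximal monomial in which $x$ has exponent exactly $W-a$. By Step 2 that monomial does not have full support, so it is $x^{W-a}y^a$ or $x^{W-a}z^a$. The same reasoning applies to $y^{W-b}$. Now \eqref{eq:star} gives
\begin{equation}\label{eq:corner}
(p'\ge a\ \text{ or }\ q'\ge a)\qquad\text{and}\qquad(p\ge b\ \text{ or }\ r'\ge b).
\end{equation}

\medskip\noindent\emph{Step 4: case (A).}
By \eqref{eq:star} we have $q\ge\alpha+\beta>c$ and $r\ge\beta+\gamma>c$. So $q'<a$ and $r'<b$, and \eqref{eq:corner} forces $p=b$ and $p'=a$. Applying the first line of \eqref{eq:star} to $P$ and $Q$ now gives $\gamma\le a$ and $\alpha\le b$. On the other hand, $\alpha+\beta\le q\le a+c$ gives $\gamma\ge b$, and $\beta+\gamma\le r\le b+c$ gives $\alpha\ge a$. Thus $a\le\alpha\le b\le\gamma\le a$, contrary to $a\ne b$.

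\medskip\noindent\emph{Step 5: case (B).}
By \eqref{eq:star} we have $\beta\le p'$, $\gamma\le q'$, $\alpha\le q$ and $\beta+\gamma\le r$. The last inequality gives $r'<b$, so $p\ge b$ by \eqref{eq:corner}. Then $p'\le a<\beta+\gamma$, and the first line of \eqref{eq:star}, applied to $Q$, gives $\alpha\le p$. Therefore
\[
\alpha+\beta\le p+p'=a+b,\qquad \alpha+\gamma\le q+q'=a+c,\qquad \beta+\gamma\le b+c .
\]
Both sides add up to $2s$, so equality holds throughout. Hence $p=\alpha=a$ and $p'=\beta=b$. Since $p\ge b$, we have $a>b$.

The monomial $x^{W-a-1}$ has degree below $W-\max(a,b)$ and is not a multiple of $x^ay^b$. By Step 1 it lies in $\GG_{\{x,y\}}$, that is, $x^{W-a}y\in\OO$. As in Step 3, the only maximal monomial that it can divide is $x^{W-a}y^a$. Then \eqref{eq:star} gives $a\le p'=b$, a contradiction.
\end{proof}

\section{Positive results}\label{sec:positive}

We first show that, in characteristic zero, the conditions on degrees and supports can be met if purity is not required. We then return to Conjecture~\ref{conj:stanley}.

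\subsection{Compatible multicomplexes in characteristic zero}

We use the following theorem on the central space of zonotopal algebra; see \cite{HR} and, for arbitrary fields, \cite{Be}. Let $(\ell_f)_{f\in A}$ be linear forms that span the linear part of a polynomial ring, and let $L$ be their matroid. Consider the products $\prod_{f\in T}\ell_f$ for which the forms with $f\notin T$ still span. Their linear span has Hilbert series $H(L)$.

\begin{thm}\label{thm:zero}
If $M$ is representable over a field of characteristic zero, then for every basis $B_0$ there is a multicomplex compatible with $(M,B_0)$.
\end{thm}

\begin{proof}
Represent $N$ by linear forms $\ell_f$, with $\ell_e=x_e$ for $e\in X$. Let $I\subseteq X$ be independent in $M$. Setting the variables outside $I$ to zero in the forms $\ell_f$, $f\in B_0$, gives a spanning representation of $N_I\setminus I=\Gamma_I^*$. Let ${\cal P}_I$ be the corresponding span of products. Fix one monomial order, and let $\GG_I$ be the set of leading monomials of nonzero elements of ${\cal P}_I$. Then $F(\GG_I)=h(\Gamma_I)$.

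Let $m$ be the leading monomial of $g\in{\cal P}_I$, and let $e\in I$. By the product rule, $\partial g/\partial x_e\in{\cal P}_I$. If $x_e\mid m$, this derivative has leading monomial $m/x_e$, because the characteristic is zero. So $m/x_e\in\GG_I$. If $x_e\nmid m$, then $g|_{x_e=0}$ has leading monomial $m$. It lies in ${\cal P}_{I\setminus e}$, since spanning sets of forms remain spanning when $x_e$ is set to zero. So $m\in\GG_{I\setminus e}$.

In either case $x^Im/x_e$ belongs to $\OO=\bigcup_Ix^I\GG_I$. Thus $\OO$ is a multicomplex, and it is compatible by construction.
\end{proof}

\subsection{Two further cases of Stanley's conjecture}

Both constructions stack smaller multicomplexes according to \eqref{eq:dc}. This method is used for other families by Constantinescu, Kahle and Varbaro \cite{CKV}.

\begin{thm}\label{thm:fano}
Conjecture~\ref{conj:stanley} holds for every series extension of the dual Fano matroid, and in particular for every $M(a,b,c,d)$.
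\end{thm}

\begin{proof}
The dual $N$ is the Fano plane with a parallel class at each point. We use the same symbol for a point and for the size of its class.

There is a line $\{\gamma,\delta_2,\delta_3\}$ and a point $\delta_1$ off it with $\gamma\le\delta_1\le\delta_2\le\delta_3$. Indeed, if the three heaviest points are not collinear, take them as $\delta_3,\delta_2,\delta_1$. If they form a line, let $\delta_2$, $\delta_1$ and $\gamma$ be the heaviest, the second heaviest and the lightest of the other four points. The third point $\delta_3$ of the line through $\delta_2$ and $\gamma$ is then one of the three heaviest.

Let $\alpha$ and $\beta$ be the third points of the lines $\delta_1\delta_2$ and $\delta_1\delta_3$. Then $\{\alpha,\beta,\gamma\}$ is a line. Let $\delta_4$ be the remaining point. Restrict $N$ to $\alpha,\beta,\gamma,\delta_1,\dots,\delta_j$ and contract $\delta_j$. The result has rank two, and its class sizes are listed below.
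\[
\begin{array}{c|l|l}
j&\text{class sizes}&\text{cuts}\\\hline
1&(\beta,\ \gamma,\ \alpha)&\beta,\quad \beta+\gamma\\
2&(\beta,\ \gamma,\ \alpha+\delta_1)&\beta,\quad \beta+\gamma\\
3&(\beta+\delta_1,\ \gamma+\delta_2,\ \alpha)&\beta+\delta_1,\quad \beta+\gamma+\delta_1+\delta_2\\
4&(\beta+\delta_2,\ \gamma+\delta_1,\ \alpha+\delta_3)&\beta+\delta_2,\quad \beta+\gamma+\delta_1+\delta_2
\end{array}
\]
Let $S_j$ be the staircase of row $j$. We have $S_j\subseteq S_{j+1}$ provided that each cut $u$ of row $j$ has a cut of row $j+1$ in the interval $[u,u+\delta_j]$. For $j=1$ this is clear. For $j=2$ the cut $\beta+\delta_1$ serves both cuts, since $\gamma\le\delta_1\le\delta_2$. For $j=3$ it follows from $0\le\delta_2-\delta_1\le\delta_3$.

Put $D_j=\delta_{j+1}+\dots+\delta_4$. Because the $S_j$ are nested,
\[
\OO=\bigcup_{j=1}^4\{x^im:\ D_j\le i<D_j+\delta_j,\ m\in S_j\}
\]
is a multicomplex. Its maximal monomials all have degree $|E|-3$, and $F(\OO)=H(N)$ by \eqref{eq:dc}.
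\end{proof}

\begin{thm}\label{thm:super}
Let $w_1\le\dots\le w_l$ be the sizes of the series classes of $M$, ignoring coloops. If $w_j>w_1+\dots+w_{j-1}$ for all $j$, then $M$ satisfies Conjecture~\ref{conj:stanley}. In particular, every matroid has a series extension that satisfies it.
\end{thm}

\begin{proof}
We work with matroids $N$ whose parallel classes satisfy the size condition. The condition survives deleting classes and merging classes. After merging, the largest class contains the largest surviving old class.

Let $N$ have rank $k$, $n$ non-loops and largest class $T$. Define a set $\OO(N)$ of monomials in $y_1,\dots,y_k$ by $\OO(N)=\{1\}$ if $k=0$, and otherwise by
\[
\OO(N)=\bigcup_{0\le i<|T|}y_k^{\,i}\,\OO(N/T)\ \cup\ y_k^{|T|}\,\OO(N\setminus T).
\]
The last part is omitted if $N\setminus T$ has smaller rank. By \eqref{eq:dc} and induction, $F(\OO(N))=H(N)$, and every element of $\OO(N)$ divides an element of degree $n-k$. The monomials of $\OO(N)$ free of $y_k$ form $\OO(N/T)$. We prove two statements together by induction on $n$; the first completes the proof.
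\begin{compactenum}
\item[(1)] $\OO(N)$ is a multicomplex.
\item[(2)] If $N+e$ is an extension of rank $k$ by a non-loop $e$, and $N'=(N+e)/e$, then $\OO(N/T)\subseteq\OO(N')$.
\end{compactenum}

Statement (1) is immediate from induction if $N\setminus T$ has smaller rank. Otherwise apply (2) to $N\setminus T$, extended by an element of $T$. It shows that the monomials of $\OO(N\setminus T)$ free of $y_k$ lie in $\OO(N/T)$, and (1) follows.

In (2), if $e$ is parallel to $T$, then $N'$ and $N/T$ agree up to loops. Otherwise $k\ge2$, and $T$ lies in the largest class $T'$ of $N'$. Apply (2) to $N/T$ and its extension $(N+e)/T$. It shows that the monomials of $\OO(N/T)$ free of $y_{k-1}$ lie in $\OO(N'/T')$. Now take $y_{k-1}^{\,i}m\in\OO(N/T)$ with $m$ free of $y_{k-1}$. By (1) for $N/T$ we have $m\in\OO(N/T)$, and hence $m\in\OO(N'/T')$. Also $i<n-|T|<|T|\le|T'|$. So $y_{k-1}^{\,i}m\in\OO(N')$.
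\end{proof}

\section{Questions and remarks}\label{sec:end}

\subsection{Questions}
\begin{compactitem}
\item Does the matroid of Theorem~\ref{thm:every} satisfy Conjecture~\ref{conj:stanley}? Our arguments use the supports in an essential way and do not decide this.
\item Can Theorems~\ref{thm:every} and~\ref{thm:weak} be combined? That is, is there a matroid for which no basis has a pure compatible multicomplex?
\item Does Theorem~\ref{thm:zero} hold for all matroids?
\end{compactitem}

\subsection{Remarks}
\begin{compactitem}
\item A fibre system for $(M,B_0)$ in the sense of \cite{Oh26} restricts to one for $M|(B_0\cup I)$. The relaxed coparking functions of the restriction are those of $M$ that are supported on $I$. By the main theorem of \cite{Oh26}, a basis that carries a fibre system is therefore good. So fibre systems, which always exist in rank at most four \cite{Oh26}, can fail to exist in rank five. In the matroid of Theorem~\ref{thm:every} they exist for no basis.
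\item We have not determined whether every good basis carries a fibre system. If so, Oh's graph also refutes Conjecture~\ref{conj:KS}, in rank eleven. This would not give Theorem~\ref{thm:every} or Theorem~\ref{thm:weak}.
\end{compactitem}

{\footnotesize
\begin{thebibliography}{MNRV}
\bibitem[Be]{Be} A.~Berget, \emph{Products of linear forms and Tutte polynomials}, European J. Combin. 31 (2010).
\bibitem[Bj]{Bj} A.~Bj\"orner, \emph{The homology and shellability of matroids and geometric lattices}, in: Matroid Applications, Cambridge Univ. Press, 1992, 226--283.
\bibitem[CKV]{CKV} A.~Constantinescu, T.~Kahle and M.~Varbaro, \emph{Generic and special constructions of pure $O$-sequences}, Bull. Lond. Math. Soc. 46 (2014); arXiv:1212.3426.
\bibitem[DKK]{DKK} J.~De Loera, Y.~Kemper and S.~Klee, \emph{$h$-vectors of small matroid complexes}, Electron. J. Combin. 19 (2012); arXiv:1106.2576.
\bibitem[HR]{HR} O.~Holtz and A.~Ron, \emph{Zonotopal algebra}, Adv. Math. 227 (2011), 847--894.
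\bibitem[KS]{KS} S.~Klee and J.~A.~Samper, \emph{Lexicographic shellability, matroids, and pure order ideals}, Adv. in Appl. Math. 67 (2015), 1--19; numbering as in arXiv:1406.1951.
\bibitem[Me]{Me} C.~Merino, \emph{The chip firing game and matroid complexes}, Discrete Math. Theor. Comput. Sci. Proc. AA (2001).
\bibitem[MNRV]{MNRV} C.~Merino, S.~Noble, M.~Ram\'{\i}rez-Iba\~nez and R.~Villarroel-Flores, \emph{On the structure of the $h$-vector of a paving matroid}, European J. Combin. 33 (2012).
\bibitem[Oh13]{Oh13} S.~Oh, \emph{Generalized permutohedra, $h$-vectors of cotransversal matroids and pure $O$-sequences}, Electron. J. Combin. 20 (2013); arXiv:1005.5586.
\bibitem[Oh26]{Oh26} S.~Oh, \emph{Relaxed coparking functions and Stanley's conjecture for matroid $h$-vectors}, arXiv:2609.17446 (2026).
\bibitem[Sa]{Sa} J.~A.~Samper, \emph{Quasi-matroidal classes of ordered simplicial complexes}, arXiv:1608.04025; statements and numbering as in the August 2016 version.
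\bibitem[St]{St} R.~P.~Stanley, \emph{Cohen--Macaulay complexes}, in: Higher Combinatorics, Reidel, 1977, 51--62.
\end{thebibliography}}
\end{document}
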